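\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The Klein configuration of $60$ points in $\P^3$\\ and the binary form of the octahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pokora, Szemberg and Szpond discovered that the $60$ points of the Klein configuration in $\P^3$ lie on a unique sextic cone with a given general vertex, and that their general projection to a plane is a complete intersection of type $(6,10)$.

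This note gives a short proof. We read points of $\P^3$ as $2\times2$ matrices, so that a projection sends them to binary quadrics. The cone is then a difference of two resultants built from the form $st(s^4-t^4)$, and it contains the configuration because the resultant is invariant under $\SL_2$. Differentiating the cone with respect to its vertex, we obtain also the second unexpected sextic found by these authors, which has three general points of multiplicities $4$, $2$ and $2$, and we prove that it is unique. No computer is needed.
\end{abstract}

{\renewcommand\thefootnote{}\footnotetext{\textit{Mathematics Subject Classification (2020):} 14C20, 14N20, 14M10.}}

\section{Introduction}
Finite reflection groups supplied the first sets of points in $\P^3$, other than grids and planar sets, whose general projections are complete intersections. Such sets are now called \emph{geproci}. They appeared in the appendix to the article \cite{CM} by Chiantini and Migliore, as an outcome of the study of unexpected hypersurfaces begun in \cite{CHMN} and \cite{HMNT}. A current survey is \cite{Fav}.

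This note concerns the Klein configuration $Z_{60}$, which belongs to the group $G_{31}$. Pokora, Szemberg and Szpond proved that it admits a unique unexpected cone of degree $6$ and that it is geproci of type $(6,10)$, see \cite[Theorems 4.3 and 5.5]{PSS}. The curve of degree $10$ is a union of lines, so the difficulty lies in the sextic. In \cite{PSS} it is found by computer, as a combination of $24$ generators of the ideal of $Z_{60}$, and its irreducibility is used to finish the proof.

Two other approaches are due to Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond. The closest to ours is the proof in \cite[Chapter 5]{POLITUS}. It splits $Z_{60}$, as in \cite[Remark 6.2]{PSS}, into a $(6,6)$-grid and the $24$ points of the root system $F_4$. It then follows the method of their standard construction, in which the cone is sought in the pencil spanned by two unions of planes through a grid. With this method one has to verify that all remaining points select the same member of the pencil. The other approach is the characterization of half grids in \cite{Skew}. It reduces the geproci property to the invariance of $Z_{60}$ under the projectivities defined by all triples among ten skew lines. The groupoid which they generate is studied by Kettinger \cite{Ket}.

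Our cone lies in the pencil just mentioned. The new point is to write it as a difference of two resultants, so that one change of variables handles all $24$ points at once, see Lemma \ref{lem:sextic}. Behind this is the classical description of $F_4$ by the binary octahedral group, see for instance \cite{Dec}. The little that we need of it is proved in Section \ref{sec:conf}. The two results of \cite{PSS} quoted above, which are Theorems \ref{thm:cone} and \ref{thm:geproci} here, then follow from B\'ezout's theorem. The proof needs no expansion of the sextic, no irreducibility, no generators of the ideal and no theory of half grids.

Section \ref{sec:three} is a supplement, not used before. It treats the sextic with three singular points of \cite[Theorem 4.4]{PSS}, whose existence was derived there from a computer calculation of the rank of a $20\times24$ matrix of polynomials. We prove both existence and uniqueness by hand.

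The ground field is $\C$ throughout.

\section{The Klein configuration and the octahedron}\label{sec:conf}
Let $\mu=\{\pm1,\pm i\}$. The set $Z_{60}$, listed point by point in \cite[Section 3]{PSS}, consists of the points $(x:y:z:w)$ with coordinates in $\mu\cup\{0\}$ which have one non-zero coordinate ($4$ points), two non-zero coordinates ($24$ points), or satisfy $xyzw=\pm1$ ($32$ points). We identify
$$(x:y:z:w)\quad\text{with}\quad X=\begin{pmatrix}x&y\\ z&w\end{pmatrix}.$$
Matrices act on column vectors $v=(s,t)\in\C^2$, and $[u,v]$ is the determinant of two such vectors. We put
$$f(s,t)=st(s^4-t^4).$$
The six zeros of $f$ in $\P^1$ are the vertices of an octahedron. They are precisely the points which have coordinates in $\mu\cup\{0\}$.

\begin{lemma}[Two kinds of points]\label{lem:kinds}
Every point of $Z_{60}$ is represented either by
\begin{itemize}
\item[(a)] a matrix of rank one whose kernel and image are zeros of $f$, or by
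\item[(b)] a matrix $X\in\SL_2(\C)$ with $f\circ X=\pm f$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a representative $X$ with entries in $\mu\cup\{0\}$. If $\det X=0$, then the image is spanned by a column and the kernel by $(-y,x)$ or $(-w,z)$, so (a) holds.

Otherwise $X$ is diagonal, or antidiagonal, or it has four non-zero entries with $xw=-yz$, because $xyzw=\pm1$ gives $xw=\pm yz$. Hence $X$ is a product of matrices of the form
$$\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}\ (\alpha,\beta\in\mu),\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$
These multiply $f$ by $\alpha\beta$, $-1$ and $8$ respectively, which in each case is the cube of the determinant up to sign. Thus $f\circ X=\pm(\det X)^3f$, and rescaling $X$ gives (b).
\end{proof}

The lines in the next lemma form the family E of \cite[Table 1]{PSS}.

\begin{lemma}[Ten lines]\label{lem:lines}
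There are pairwise skew lines $L_1,\ldots,L_{10}$ which cover $Z_{60}$ and contain six of its points each.
\end{lemma}
\begin{proof}
Take the lines parametrized by
$$\begin{pmatrix}s&0\\0&t\end{pmatrix},\quad
\begin{pmatrix}0&s\\t&0\end{pmatrix},\quad
\begin{pmatrix}s&t\\ \varepsilon s&-\varepsilon t\end{pmatrix},\quad
\begin{pmatrix}s&\varepsilon s\\ t&\varepsilon t\end{pmatrix}\qquad(\varepsilon\in\mu).$$
A non-zero matrix on this list is of the fourth shape if and only if it is singular with no zero column. Among the other shapes only the third has a column without zeros, and the first two are clearly disjoint. In the last two shapes the matrix determines $\varepsilon$. So the lines are skew. On each of them the six zeros of $f$ give six points of $Z_{60}$, and this accounts for all $60$ points.
\end{proof}

\section{The unexpected cone associated with $Z_{60}$}\label{sec:cone}
We use the notion of \cite{CHMN,HMNT} in the form adopted in \cite{PSS}.

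\begin{definition}[Unexpected surfaces]
Let $Z\subset\P^3$ be finite and let $P_1,\ldots,P_r$ be general points. Surfaces of degree $d$ through $Z$ with multiplicity at least $m_j$ at each $P_j$ are \emph{unexpected} if the vector space of their equations has dimension greater than
$$\max\Big\{0,\ \dim I(Z)_d-\sum_{j}\binom{m_j+2}{3}\Big\}.$$
If this happens for $r=1$ and $m_1=d$, then $Z$ has the \emph{unexpected cone property} $\mathcal C(d)$.
\end{definition}

Let $P\in\SL_2(\C)$. To a matrix $X$ we attach the binary quadric
$$q_X(v)=[Xv,Pv].$$
It depends linearly on $X$. It is zero exactly when every vector is an eigenvector of $P^{-1}X$, that is, when $X$ is a multiple of $P$. Therefore $\pi\colon X\mapsto q_X$ is the projection from $P$ onto the plane $\P^2$ of binary quadrics.

Every binary quadric factors as $q(v)=[v,a][v,b]$ with $a,b\in\C^2$. Its resultant with a binary sextic $h(v)=\prod_{j=1}^6[v,c_j]$ is
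\begin{equation}\label{eq:res}
\Res(q,h)=h(a)h(b)=\prod_{j=1}^6q(c_j).
\end{equation}
The last expression shows that it is independent of the factorization of $q$, and that it is a form of degree $6$ in the coefficients of $q$.

\begin{lemma}[The sextic]\label{lem:sextic}
For every $P\in\SL_2(\C)$ the form
$$C_P(q)=\Res(q,f\circ P)-\Res(q,f)=f(Pa)f(Pb)-f(a)f(b)$$
vanishes at $q_X$ for all $X\in Z_{60}$. It is non-zero for general $P$.
\end{lemma}
\begin{proof}
In case (a) of Lemma \ref{lem:kinds} we have $Xv=[v,k]\,u$ with $f(k)=f(u)=0$. Then $q_X(v)=[v,k][u,Pv]$, so we may take $a=k$ and $b=-P^{-1}u$. Both products vanish.

In case (b) put $A=P^{-1}X\in\SL_2(\C)$. The quadric $q_X(v)=[Av,v]$ is invariant under $A$. So if $q_X(v)=[v,a][v,b]$, then also $q_X(v)=q_X(A^{-1}v)=[v,Aa][v,Ab]$. The second factorization gives
$$\Res(q_X,f\circ P)=f(PAa)f(PAb)=f(Xa)f(Xb)=f(a)f(b)=\Res(q_X,f).$$

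Finally, for $a=b=(1,0)$ the value of $C_P$ is $f(Pa)^2$, which is non-zero for general $P$.
\end{proof}

A general point of $\P^3$ is represented by a matrix $P\in\SL_2(\C)$, and it avoids the finitely many planes spanned by a line $L_j$ and a point of $Z_{60}\setminus L_j$. For such $P$ the set $\pi(Z_{60})$ consists of $60$ distinct points, and each of them lies on exactly one of the ten distinct lines $\pi(L_j)$.

\begin{lemma}[No common component]\label{lem:bezout}
For general $P$, a form of degree $6$ which vanishes on $\pi(Z_{60})$ and at one further point of some line $\pi(L_j)$ is zero.
\end{lemma}
\begin{proof}
The form has seven zeros on $\pi(L_j)$, so it vanishes on this line. On every other line $\pi(L_k)$ it has then seven zeros too, namely six points of $\pi(Z_{60})$ and the intersection with $\pi(L_j)$. A sextic form vanishing on ten lines is zero.
\end{proof}

\begin{theorem}[The unexpected cone]\label{thm:cone}
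For a general point $P\in\P^3$ there is exactly one sextic surface through $Z_{60}$ with multiplicity $6$ at $P$. It is unexpected, so $Z_{60}$ has the property $\mathcal C(6)$.
\end{theorem}
\begin{proof}
Such surfaces are the cones over plane sextics through $\pi(Z_{60})$, and Lemma \ref{lem:sextic} provides one. If there were two, then a member of their pencil would pass through a further point of $\pi(L_1)$, against Lemma \ref{lem:bezout}.

The set $Z_{60}$ contains the $36$ matrices $uv^T$ with $f(u)=f(v)=0$. Sextics restrict to all forms of bidegree $(6,6)$ in $(u,v)$, so by Lagrange interpolation these points impose independent conditions. Hence $\dim I(Z_{60})_6\le84-36<56=\binom83$, and no cone is expected.
\end{proof}

\begin{remark}
Lemma \ref{lem:sextic} uses nothing about $f$ beyond (a) and (b). For any binary form $f$ of degree $d\geq1$ the same formula gives a cone of degree $d$, with general vertex, through all matrices of these two kinds. For $f=s^d-t^d$ they include a $(d,d)$-grid and $d$ collinear points off its quadric, as in the standard construction of \cite[Chapter 4]{POLITUS}.
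\end{remark}

\section{General projections of $Z_{60}$}\label{sec:proj}
\begin{definition}[Geproci sets and grids]
A finite set $Z\subset\P^3$ is \emph{geproci} of type $(m,n)$ if its image under the projection from a general point is the scheme-theoretic intersection of two plane curves of degrees $m$ and $n$. It is an \emph{$(m,n)$-grid} if it consists of $mn$ points in which $m$ pairwise skew lines meet $n$ pairwise skew lines.
\end{definition}

Grids are geproci for an obvious reason. This reason does not apply to $Z_{60}$, as observed in \cite[Proposition 5.4]{PSS}.

\begin{proposition}
No line contains more than six points of $Z_{60}$. In particular $Z_{60}$ is not a grid.
\end{proposition}
\begin{proof}
On any line, some two of $x,y,z,w$ are homogeneous coordinates. At a point of $Z_{60}$ they give one of the six zeros of $f$. A grid of $60$ points, however, has at least ten points on a line.
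\end{proof}

\begin{theorem}[The geproci property]\label{thm:geproci}
The set $Z_{60}$ is geproci of type $(6,10)$. For general $P$, its image is the complete intersection of the sextic $C_P=0$ and the union of the lines $\pi(L_1),\ldots,\pi(L_{10})$.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:lines} and \ref{lem:sextic} both curves contain the $60$ points of $\pi(Z_{60})$. By Lemma \ref{lem:bezout} they have no common component. By B\'ezout's theorem their intersection has length $60$, so it is the reduced set $\pi(Z_{60})$.
\end{proof}

\begin{remark}
The proof works for any ten skew lines as in Lemma \ref{lem:lines}. It shows also that the points of $Z_{60}$ on any $n$ of them form a geproci set of type $(6,n)$.
\end{remark}

\section{An unexpected sextic with three singular points}\label{sec:three}
Let $J=I(Z_{60})_6$. The binomials below are those of \cite[Lemma 3.2]{PSS}. We need only an inclusion, which has a direct proof.

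\begin{lemma}[Sextics through $Z_{60}$]\label{lem:U}
The space $J$ is contained in the span $U$ of the $24$ binomials obtained, up to sign, by permuting the variables in
$$xy(x^4-y^4),\quad xy(z^4-w^4),\quad xy(x^2z^2-y^2w^2),\quad xy(x^2w^2-y^2z^2).$$
\end{lemma}
\begin{proof}
Sign changes of the coordinates preserve $Z_{60}$. Hence $J$ is spanned by forms $m\cdot r(x^2,y^2,z^2,w^2)$, where $m$ is a squarefree monomial of even degree. Squaring the coordinates maps $Z_{60}$ onto the coordinate points $e_j$, the points $e_j\pm e_k$, and the set $T$ of four vectors $(1,\pm1,\pm1,\pm1)$ with product of entries $1$. The set $T$ is a basis of $\C^4$.

If $m=xyzw$, then $r$ is linear and vanishes on $T$, so $r=0$. If $m=1$, then the cubic $r$ has four zeros on each coordinate line, so it involves only squarefree monomials. On $T$ each of these equals the missing variable, so again $r=0$. If $m=xy$, write $r=\sum_{j\le k}r_{jk}\xi_j\xi_k$. Vanishing at $e_1\pm e_2$ gives $r_{12}=r_{11}+r_{22}=0$, and vanishing on $T$ gives
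$$r_{11}+r_{22}+r_{33}+r_{44}=r_{12}+r_{34}=r_{13}+r_{24}=r_{14}+r_{23}=0.$$
This leaves the span of the four displayed binomials. The other cases follow by symmetry.
\end{proof}

We now treat the vertex of the cone as a variable, in the spirit of the duality studied in \cite{HMNT}.

\begin{lemma}[A general quadruple point]\label{lem:nine}
The forms in $J$ of multiplicity at least $4$ at a general point $P$ make up a space of dimension at least $9$.
\end{lemma}
\begin{proof}
The polynomial $F(X,P)=\Res(q_X,f\circ P)-(\det P)^6\Res(q_X,f)$ is homogeneous in $P$. By Lemma \ref{lem:sextic} it lies in $J$ for every $P$, and hence so do its derivatives with respect to $P$. Take $X$ and $P$ in the chart $w=1$. Since $q_X=q_{X-P}$, we have $F=K_P(X-P)$, where $K_P$ is a ternary sextic form with coefficients polynomial in $P$. For invertible $P$ it is the sextic of Lemma \ref{lem:sextic}, up to a scalar and a linear change of variables. A partial derivative $D$ of order $k$ with respect to $P$ gives
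$$DF=(-1)^k(DK_P)(X-P)+\text{terms of degree greater than $6-k$ in }X-P,$$
where on the right $D$ acts on the three variables of $K_P$. So the dimension in question is at least $h_0+h_1+h_2$, where $h_k$ is the dimension of the span of the partials of order $k$ of $C_P$. It suffices to show that $h_2\ge5$. Indeed, then $h_0=1$ and $h_1=3$, because a ternary form with dependent first partials is binary in suitable coordinates and has $h_2\le3$.

Write $q=\alpha s^2+\beta st+\gamma t^2$. By \eqref{eq:res}, $\Res(q,f)$ is a non-zero constant times
$$\rho(q)=\alpha\gamma\prod_{\varepsilon\in\mu}(\alpha+\varepsilon\beta+\varepsilon^2\gamma)
=\alpha\gamma\big((\alpha^2-\gamma^2)^2+4\alpha\beta^2\gamma-\beta^4\big),$$
and $C_P(q)$ is the same constant times $\rho(q\circ P^{-1})-\rho(q)$. Take $P^{-1}(s,t)=(s+\tau t,t)$. As $\tau\to0$, the form $C_P/\tau$ tends to this constant times
$$(2\alpha\,\partial_\beta+\beta\,\partial_\gamma)\rho=\alpha\beta(\alpha^4+10\alpha^2\gamma^2+5\gamma^4-\beta^4).$$
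Among the second partials of the limit are non-zero multiples of
$$\alpha\beta(\alpha^2+3\gamma^2),\quad \alpha^4+6\alpha^2\gamma^2+\gamma^4-\beta^4,\quad \alpha\beta^3,\quad
\beta\gamma(3\alpha^2+\gamma^2),\quad \alpha\gamma(\alpha^2+\gamma^2).$$
No two of them share a monomial. The condition $h_2\ge5$ is open, so it holds for small $\tau\ne0$ and hence for general $P$.
\end{proof}

The uniqueness proof below degenerates a linear system to monomials. This is a standard device for double points, compare \cite{Dra}.

\begin{theorem}[Three general singular points]\label{thm:three}
For general points $P,Q_1,Q_2\in\P^3$ there is exactly one sextic surface through $Z_{60}$ with multiplicities at least $4,2,2$ at these points. It is unexpected, and its multiplicities are exactly $4,2,2$.
\end{theorem}
\begin{proof}
Two double points impose at most $8$ conditions, so the surface exists by Lemma \ref{lem:nine}. It is unexpected because $\dim J\le24<20+4+4$. For uniqueness it suffices, by semicontinuity, to find one triple of points for which the solutions in $U$ form a space of dimension at most one.

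\smallskip\noindent\emph{The quadruple point.}
Let $P_\tau=(\tau,\tau,\tau,1)$. The monomials $x^3w^3$ and $x^4w^2$ do not occur in $U$. So for $G\in U$ the expression $\tau^{-1}\partial_x^3G(P_\tau)$ is a polynomial in $\tau$, whose value at $0$ is six times the sum of the coefficients of $x^3yw^2$ and $x^3zw^2$ in $G$. Consider the linear equations saying that all third partials of $G$ vanish at $P_\tau$, together with
\begin{equation}\label{eq:extra}
\tau^{-1}\partial_x^3G(P_\tau)=\tau^{-1}\partial_y^3G(P_\tau)=\tau^{-1}\partial_z^3G(P_\tau)=0.
\end{equation}
They depend polynomially on $\tau$, and for $\tau\ne0$ they say just that $G$ has multiplicity at least $4$ at $P_\tau$. For $\tau=0$ the third partials force $\deg_wG\le2$. No two of the $24$ binomials share a monomial, so $G$ is then a combination of
$$yz(y^4-z^4),\quad xw(y^4-z^4),\quad xy(x^2w^2-y^2z^2),\quad xz(x^2w^2-y^2z^2)$$
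and their images under cyclic permutations of $x,y,z$. By \eqref{eq:extra}, it lies in the span $W$ of the nine cyclic images of
$$yz(y^4-z^4),\quad xw(y^4-z^4),\quad x(y-z)(x^2w^2-y^2z^2).$$
By semicontinuity in $\tau$, it remains to find $Q_1,Q_2$ such that the forms in $W$ singular at both points make up a space of dimension at most one.

\smallskip\noindent\emph{The double points.}
Take the points $(\pm\lambda:1:\lambda^2:1)$. Substituting $(\lambda x,y,\lambda^2z,w)$ in the nine forms moves these points to $(\pm1:1:1:1)$. Divide each form by its highest power of $\lambda$ and let $\lambda\to\infty$. Up to sign and order the limits are
\begin{gather*}
yz^5,\quad yz^4w,\quad x^2yz^3,\quad x^4zw,\\
xz^5,\quad xz^4w,\quad xy^2z^3,\quad x^5y,\quad xz^3w^2.
\end{gather*}
The first row is even in $x$ and the second is odd. A form is singular at both points $(\pm1:1:1:1)$ if and only if its even and odd parts are singular at $(1:1:1:1)$. The gradient of a monomial at $(1,1,1,1)$ is its exponent vector, and in each row the first four exponent vectors are linearly independent. Hence the even part is zero, and the odd part is unique up to a scalar; it is $xz^3(z-w)^2$. So the two points have the required property for large $\lambda$.

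\smallskip\noindent\emph{The multiplicities.}
By Cramer's rule, the unique solution $G$ can be chosen to depend polynomially on the affine coordinates of the three points. Suppose that its general multiplicity $m$ at one of them exceeds the prescribed value. The derivative of $G$ with respect to a suitable coordinate of that point has multiplicity exactly $m-1$ there. It lies in $J$ and satisfies the conditions at the other two points. This is a solution not proportional to $G$, a contradiction.
\end{proof}

\end{document}
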